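\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\osp}{\mathfrak{osp}(m|2n)}
\newcommand{\conf}{\mathfrak{osp}(m+1,1|2n)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{A short proof of the conformal symmetry\\ of the super Dirac operator}
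\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulembier and De Bie showed that the first order generalized symmetries with scalar symbol of the Dirac operator on $\mR^{m|2n}$ form, up to constants, the Lie superalgebra $\conf$. They also determined the polynomial kernel as a module over this algebra. We give short and self-contained proofs of these results for all $m>2$ and $n\ge0$, including the exceptional case $m-2n\in-2\mN$. One formula produces all the symmetries together with their brackets. The kernel is handled with one pair of null coordinates, without using spherical harmonics, tensor product decompositions or branching rules.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main result of Coulembier and De Bie \cite{CD} on the Dirac operator on $\mR^{m|2n}$. The result has three parts, Theorems 9, 10 and 11 in the arXiv version of \cite{CD}. The operator has an algebra of generalized symmetries isomorphic to $\conf$. This algebra accounts for every first order symmetry with scalar symbol. The monogenic polynomials with values in a simple spinor module form a simple module over it, unless $m-2n\in-2\mN$, when there is one explicit submodule. These statements are Theorems \ref{thmSym}, \ref{thmAll} and \ref{thmKer} below.

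In \cite{CD} the brackets of the symmetries are computed family by family, with the help of a Kelvin inversion, and compared with the structure constants of $\conf$. The classification expands the zero order term in the Clifford algebra and separates cases by degree. The third part is the deepest. It rests on the structure of the super spherical harmonics \cite{Harm}, on their tensor products with spinors \cite{Tensor}, and on a branching to $\mathfrak{so}(m)\oplus\mathfrak{sp}(2n)$ based on \cite{DES}. We know of no other proof for $n>0$.

We start from the Lie superalgebra and write down the operators by which it acts on a coinduced module. The brackets then take three lines, and one commutator gives the invariance of the Dirac operator. The formula itself is classical. It goes back to Blattner \cite{Blattner}, has super versions in \cite{Molotkov, BC}, and for $n=0$ is a weighted form of Kosmann's Lie derivative of spinors \cite{Kosmann, Michel}. For the classification, multiplying the symbol equation on both sides by a vector removes the unknown Clifford coefficients. What remains is the usual proof of Liouville's theorem. Conformal Killing fields on superspace are also treated in \cite{CSS}.

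The largest simplification concerns the kernel. Two elementary lemmas show that a spherical monogenic generates all others of the same degree and chirality under $\osp$, unless it is divisible by the vector variable. This gives irreducibility in the generic case and the composition series in the exceptional case at the same time. The splitting of the Dirac equation in null coordinates which we use is familiar from light-cone field theory \cite{KS}. For scalar harmonics, explicit singular vectors were used by Luo and Xu \cite{LX}. For $n=0$, the generation of the kernel from the constants has been obtained with reduction algebras, see \cite{Zh, DHW}. None of these results is needed here. Apart from linear algebra, we only use that the weights of a finite dimensional $\mathfrak{sl}_2$-module are symmetric about zero.

Section \ref{secPrel} fixes the notation. In Section \ref{secSym} we construct and classify the symmetries. Section \ref{secMk} describes the spherical monogenics as $\osp$-modules, which also gives the Fischer decomposition of \cite{CD}. Finally, Section \ref{secKer} treats the kernel as a module over the conformal algebra.

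\section{Preliminaries}\label{secPrel}

In this section we set up the objects of \cite{CD} in a notation without signs. Throughout, $m>2$ as in \cite{CD}, $n\ge0$, $M=m-2n$, $d=\lfloor m/2\rfloor$ and $\mN=\{0,1,\dots\}$. Modules and submodules are complex super vector spaces, so complexified Lie superalgebras act on them as well.

\subsection{The algebra $\osp$}

Let $V=\mR^{m|2n}$ have basis $E_1,\dots,E_{m+2n}$, of which the first $m$ vectors are even and the others odd. Write $[j]$ for the parity of $E_j$, and put
\[
\ip{E_j}{E_k}=g_{kj},\qquad \hE_j=\sum_k g_{kj}E_k,\qquad
g=\begin{pmatrix}I_m&0&0\\0&0&I_n\\0&-I_n&0\end{pmatrix}.
\]

We use the even rules principle \cite{DM}. The scalars are extended by auxiliary odd generators, and $a,b,c,A,Y,Z$ denote \emph{even} elements of the extended spaces. A multilinear identity for such elements is equivalent to the identity with Koszul signs for homogeneous elements, as one sees by multiplying each odd argument by a fresh generator. Thus $\ip ab=\ip ba$, all brackets are ordinary commutators, and
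\begin{equation}\label{trace}
\sum_j\hE_j\ip{E_j}{a}=a,\qquad \sum_j\ip{\hE_j}{E_j}=M.
\end{equation}
The algebra $\osp$ is the exterior square of $V$, where
\[
(a\wedge b)c=\ip bc a-\ip ac b,\qquad [A,a\wedge b]=Aa\wedge b+a\wedge Ab.
\]
The tensor $\sum_j\hE_j\otimes E_j$ is the inverse of the form, so it is supersymmetric and invariant.

\subsection{Spinors}

The spinor space $\mS$ is the complex algebra on even generators $\theta_1,\dots,\theta_d$ and odd generators $t_1,\dots,t_n$. The $t_l$ commute with each other, and the $\theta_j$ anticommute with all generators. Vectors act on $\mS$ by
\[
E_j=\theta_j-\partial_{\theta_j},\quad E_{d+j}=i(\theta_j+\partial_{\theta_j}),\quad
E_{m+l}=\sqrt2\,t_l,\quad E_{m+n+l}=-\sqrt2\,\partial_{t_l},
\]
and by $E_m=i(-1)^{\deg}$ if $m$ is odd. This gives the Clifford relations
\begin{equation}\label{cliff}
ab+ba=-2\ip ab,\qquad \sum_j\hE_jE_j=-M.
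\end{equation}
Put $\sigma(a\wedge b)=-\frac12(ab+\ip ab)$. Then $[\sigma(A),c]=Ac$, and hence $\sigma$ is a representation of $\osp$. For even $m$, let $\mS^+$ and $\mS^-$ be spanned by the monomials of even and odd degree. For odd $m$ we put $\mS^+=\mS^-=\mS$, so that both cases can be treated together.

\begin{lemma}\label{lemS}
The modules $\mS^\pm$ are simple, and this also holds for $m=1,2$. An endomorphism of $\mS$ which supercommutes with $\osp$ is a scalar on each of $\mS^\pm$. No nonzero vector of $V_\mC$ annihilates $\mS^\pm$.
\end{lemma}
\begin{proof}
The operators $\sigma(A)$ and $1$ generate all products of an even number of vectors. A nonzero $s\in\mS^\pm$ is sent to a nonzero constant by a product of derivatives, and then to any monomial of $\mS^\pm$ by a product of generators. For even $m$ the total number of factors is even. For odd $m$ it can be made even by adding a factor $E_m$. This proves simplicity.

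The operators $\theta_j\partial_{\theta_j}$ and $t_l\partial_{t_l}$ separate the monomials. An endomorphism commuting with them is diagonal, so the second claim follows from the first. The vectors which annihilate $\mS^\pm$ form a submodule of the simple module $V_\mC$, and $E_1$ is not among them.
\end{proof}

Let $\epsilon_j$ and $\delta_l$ be the weights of the vectors $\partial_{\theta_j}$ and $\partial_{t_l}$. A root is positive if its first nonzero coordinate in the order $\epsilon_1,\dots,\epsilon_d,\delta_1,\dots,\delta_n$ is positive. The highest weight $\mu^\pm$ of $\mS^\pm$ is then $\mu^+=\frac12\sum\epsilon_j-\frac12\sum\delta_l$ and, for even $m$, $\mu^-=\mu^+-\delta_n$ (or $\mu^+-\epsilon_d$ if $n=0$).

\subsection{The Dirac operator}

Let $X_j$ be supercommuting coordinates of parity $[j]$, and write $\partial_j=\partial_{X_j}$. Let $\cO$ be the algebra of complex smooth superfunctions, $\cP$ the polynomials, and $\cP_k$ the homogeneous polynomials of degree $k$. For $a=\sum a_jE_j$, possibly with coefficients in $\cO$, put $\partial_a=\sum a_j\partial_j$. The vector variable, the Euler operator and the Dirac operator on $\cO\otimes\mS$ are
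\[
\bx=\sum_jX_jE_j,\qquad \mE=\sum_jX_j\partial_j,\qquad D=\sum_j\hE_j\partial_j.
\]
All three are even, and $\ip{\hE_j}{\bx}=X_j$. With $R^2=\ip\bx\bx$, equations \eqref{trace} and \eqref{cliff} give
\begin{equation}\label{osp12}
\bx^2=-R^2,\qquad D\bx+\bx D=-(2\mE+M),\qquad [D,\bx^2]=-2\bx.
\end{equation}
Since $R^2$ is monic in $X_1$, multiplication by $\bx$ is injective on $\cP\otimes\mS$. The algebra $\osp$ acts by
\[
K(A)=-\partial_{A\bx}+\sigma(A),\qquad K(a\wedge b)=\ip a\bx\partial_b-\ip b\bx\partial_a-\tfrac12(ab+\ip ab).
\]
These operators commute with $\bx$. A differential operator $L$ is a \emph{generalized symmetry} if $DL=\delta D$ for some differential operator $\delta$.

\section{Symmetries of the Dirac operator}\label{secSym}

In this section we construct the conformal symmetries and show that there are no others. Extend $V$ orthogonally by two even null vectors $e_\pm$ with $\ip{e_+}{e_-}=1$. The orthosymplectic algebra of the extended space is $\mg=\conf$. With $h=e_-\wedge e_+$, it has the grading
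\[
\mg_{-1}=V\wedge e_-,\qquad \mg_0=\osp\oplus\mR h,\qquad \mg_1=V\wedge e_+.
\]
We identify $b\in V$ with $b\wedge e_-$. Then $\osp$ acts naturally on $V=\mg_{-1}$, the element $h$ acts as the identity, and $[b,a\wedge e_+]=a\wedge b-\ip ab h$.

Let $\mg_0$ act on $\mS$ by $\rho(A+\lambda h)=\sigma(A)-\frac12(M-1)\lambda$. For $Z\in\mg$ define
\begin{equation}\label{defpi}
e^{-\ad\bx}Z=\xi_Z+J_Z+c_Z,\qquad \pi(Z)=-\partial_{\xi_Z}+\rho(J_Z),
\end{equation}
where $\xi_Z,J_Z,c_Z$ are the components in $\mg_{-1},\mg_0,\mg_1$. Write $J_Z=A_Z+\lambda_Zh$ with $A_Z$ in $\cP\otimes\osp$.

\begin{theorem}\label{thmSym}
The map $\pi$ is an injective morphism of Lie superalgebras from $\conf$ to the generalized symmetries of $D$, and
\[
D\,\pi(Z)=(\pi(Z)-\lambda_Z)\,D.
\]
Its image is spanned by the operators $\partial_a$, $K(A)$, $2\mE+M-1$ and
\[
\Pi_a=\bx a+\ip a\bx(M+2\mE)-R^2\partial_a.
\]
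\end{theorem}
\begin{proof}
Since $\mg_{-1}$ is abelian, $\partial_b\,e^{-\ad\bx}Z=-[b,e^{-\ad\bx}Z]$. In components this reads $\partial_b\xi_Z=J_Zb$ and $\partial_bJ_Z=[c_Z,b]$. Therefore
\[
[\pi(Y),\pi(Z)]=-\partial_{J_Y\xi_Z-J_Z\xi_Y}+\rho\bigl([\xi_Y,c_Z]+[J_Y,J_Z]+[c_Y,\xi_Z]\bigr).
\]
This is $\pi([Y,Z])$, because $e^{-\ad\bx}$ preserves brackets.

Expanding the exponential gives
\[
\begin{array}{c|c|c|c}
Z&\xi_Z&J_Z&\pi(Z)\\ \hline
a&a&0&-\partial_a\\
A&A\bx&A&K(A)\\
h&\bx&h&-\mE-\frac12(M-1)\\
2a\wedge e_+&2\ip a\bx\bx-R^2a&2\bx\wedge a+2\ip a\bx h&-\Pi_a
\end{array}
\]
where in the last row $\xi_Z=\frac12J_Z\bx$ and $\rho(J_Z)=-\bx a-M\ip a\bx$. This identifies the image and shows that $\pi$ is injective.

Finally, $\partial_j\xi_Z=A_ZE_j+\lambda_ZE_j$ and $[\rho(J_Z),b]=A_Zb$ give
\[
[D,\pi(Z)]=-\lambda_ZD-\sum_j\Bigl(\hE_j\partial_{A_ZE_j}+(A_Z\hE_j)\partial_j\Bigr)+\sum_j\hE_j\,\partial_j\bigl(\rho(J_Z)\bigr).
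\]
The first sum vanishes because $\sum\hE_j\otimes E_j$ is invariant. The second sum vanishes in the first three rows of the table, where $J_Z$ is constant. In the last row it equals $Ma-Ma=0$, by \eqref{trace} and \eqref{cliff}.
\end{proof}

The operators $\partial_{X^j}$, $K_{ij}$ and $\Pi_j$ of \cite{CD} are our $\partial_{\hE_j}$, $K(\hE_i\wedge\hE_j)$ and $\Pi_{\hE_j}$.

An operator which is a constant scalar on each of $\mS^\pm$ is trivially a generalized symmetry. Zero order symmetries are left out of account in \cite{CD}, and we keep them in the next statement. We also allow arbitrary endomorphisms of $\mS$ as coefficients.

\begin{theorem}\label{thmAll}
Let $L=-\partial_\xi+F$, with $\xi\in\cO\otimes V$ and $F\in\cO\otimes\End(\mS)$, be a generalized symmetry of $D$. Then $L-\pi(Z)$ is a constant scalar on each of $\mS^\pm$ for a unique $Z\in\mg_\mC$. If $\xi$ is real, then $Z\in\mg$.
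\end{theorem}
\begin{proof}
We may assume that $L$ is even. Let $a=\sum a_jE_j$ have indeterminate coefficients, and take symbols by replacing $\partial_b$ with $\ip ba$. The symbol of $D$ is $a$. It is not a zero divisor, since $a^2=-\ip aa$. Comparing leading terms in $DL=\delta D$ therefore shows that $\delta=-\partial_\xi+H$ with $H$ of order zero. The terms of order one and zero give
\begin{equation}\label{crit}
Ta=aF-Ha,\qquad \sum_j\hE_j\,\partial_j(F)=0,\qquad\text{where } Ta=\sum_j\hE_j\ip{\partial_j\xi}{a}.
\end{equation}

First we show that $\xi$ is conformal. Multiply the first equation by $a$ on both sides and compute modulo $\ip aa$. The right-hand side vanishes. The left-hand side becomes $-2Qa$, with $Q=\ip{a}{Ta}=\ip{\partial_a\xi}{a}$. Anticommuting with $E_1$ shows that $\ip aa$ divides $a_1Q$. As $\ip aa$ is monic in $a_2$, division with remainder shows that it divides $Q$. So for some $\lambda\in\cO$,
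\begin{equation}\label{killing}
\ip{\partial_a\xi}{b}+\ip{\partial_b\xi}{a}=2\lambda\ip ab.
\end{equation}

Next we solve this equation, writing derivatives of $\lambda$ as subscripts. Differentiating \eqref{killing} and combining the three cyclic permutations gives
\begin{equation}\label{christ}
\ip{\partial_a\partial_b\xi}{c}=\lambda_a\ip bc+\lambda_b\ip ac-\lambda_c\ip ab.
\end{equation}
Let $e$ be one of $E_1,\dots,E_m$ and let $a,c\perp e$. Computing $\ip{\partial_e\partial_e\partial_a\xi}{c}$ from \eqref{christ} in two ways gives $\lambda_{ac}=-\lambda_{ee}\ip ac$. In particular $\lambda_{ee}=-\lambda_{e'e'}$ for any two distinct even basis vectors. Since $m>2$, all $\lambda_{ee}$ vanish. Any two basis vectors are orthogonal to some $e$, so all second derivatives of $\lambda$ vanish. By \eqref{christ}, $\xi$ is now determined by its value at $0$, its Jacobian at $0$ and the constant gradient of $\lambda$. The Jacobian lies in the complexification of $\mg_0$ by \eqref{killing}. The table shows that these data agree with those of exactly one $\xi_Z$, with $Z$ real if $\xi$ is real.

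After subtracting $\pi(Z)$ we have $\xi=0$, so $aF=Ha$. Multiplying by $a$ on both sides and cancelling $\ip aa$ gives $Fa=aH$. Hence $baF=bHa=Fba$. By Lemma \ref{lemS}, $F$ acts on $\mS^\pm$ as a scalar function $f^\pm$. The second equation in \eqref{crit} says that the gradient of $f^\pm$ annihilates $\mS^\pm$. By the same lemma, $f^\pm$ is constant.
\end{proof}

\section{Spherical monogenics as $\osp$-modules}\label{secMk}

In this section we determine all submodules of the space of spherical monogenics
\[
\cM_k^\pm=\ker D\cap(\cP_k\otimes\mS^\pm).
\]
By Theorem \ref{thmSym} it is an $\osp$-module, and $\cR_k^\pm=\cM_k^\pm\cap\bx(\cP\otimes\mS)$ is a submodule.

\begin{lemma}\label{lemR}
If $M=-2p$ with $p\in\mN$ and $p<k\le2p+1$, then $\cR_k^\pm=\bx^{2k-2p-1}\cM^\mp_{2p+1-k}$. In all other cases $\cR_k^\pm=0$.
\end{lemma}
\begin{proof}
For $q\in\cP_l\otimes\mS$ and $j\ge1$, equation \eqref{osp12} gives
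\begin{equation}\label{powers}
D\bx^jq=-\gamma\,\bx^{j-1}q+(-1)^j\bx^jDq,\qquad
\gamma=\begin{cases}j&j\text{ even},\\ 2l+j-1+M&j\text{ odd}.\end{cases}
\end{equation}
Write a nonzero element of $\cR_k^\pm$ as $\bx^jq$ with $1\le j\le k$ and $q$ not divisible by $\bx$. Then $\gamma q=\pm\bx Dq$, which forces $\gamma=0$ and $Dq=0$. As $l=k-j$, the condition $\gamma=0$ means that $j$ is odd and $j=2k+M-1$. Together with $1\le j\le k$ this gives the stated range. The converse inclusion follows from \eqref{powers}.
\end{proof}

Now we introduce null coordinates. The vectors
\[
u=\tfrac1{\sqrt2}(E_1+iE_{d+1})=-\sqrt2\,\partial_{\theta_1},\qquad v=\tfrac1{\sqrt2}(E_1-iE_{d+1})=\sqrt2\,\theta_1
\]
are null and satisfy $\ip uv=1$. Let $V'=\mR^{m-2|2n}$ be spanned by the other basis vectors. With $z=\ip u\bx$ and $w=\ip v\bx$ we have
\[
\bx=zv+wu+\by,\qquad R^2=2zw+\ip\by\by,\qquad D=u\partial_z+v\partial_w+D',
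\]
where $\by$ and $D'$ are the vector variable and the Dirac operator of $V'$.

Split $\mS=\mS_0\oplus\mS_1$ with $\mS_0=\ker u$ and $\mS_1=\ker v$, and write $f=f_0+f_1$ accordingly. The maps $v:\mS_0\to\mS_1$ and $u:\mS_1\to\mS_0$ are bijective. The vectors of $V'$ preserve both summands, and $\mS_0$ is the spinor space of $V'$. Put $\mS_0^\pm=\mS_0\cap\mS^\pm$. For $a\in V'$ we have
\begin{equation}\label{ladder}
K(u\wedge a)=z\partial_a-\ip a\by\partial_w-\tfrac12ua,\qquad
K(v\wedge a)=w\partial_a-\ip a\by\partial_z-\tfrac12va.
\end{equation}

We call the eigenvalues of $K(u\wedge v)$ \emph{heights}. A term $z^\alpha w^\beta q(\by)$ has height $\alpha-\beta+\frac12$ if $q$ is $\mS_0$-valued, and $\alpha-\beta-\frac12$ if $q$ is $\mS_1$-valued. We need three observations.
\begin{itemize}
\item[(a)] If $f$ has positive height, then $z$ divides $f_1$, and $\alpha\ge\beta$ in every term of $f_0$.
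\item[(b)] The space $z^k\mS_0$ is monogenic and has height $k+\frac12$. This height does not occur in $\bx(\cP_{k-1}\otimes\mS)$, since $\bx$ preserves heights.
\item[(c)] Every nonzero subquotient of $\cP_k\otimes\mS$ has a nonzero vector of positive height.
\end{itemize}
For (c), take an even unit vector $e\in V'$. Then $u\wedge v$, $u\wedge e$ and $v\wedge e$ span a copy of $\mathfrak{sl}_2$. It preserves the degree in the $t_l$, so $\cP_k\otimes\mS$ is a sum of finite dimensional $\mathfrak{sl}_2$-modules. The heights in a subquotient are thus symmetric about zero, and zero is not a height.

\begin{lemma}\label{lemDown}
The $\osp$-module $\cM_k^\pm$ is generated by $z^k\mS_0^\pm$.
\end{lemma}
\begin{proof}
Put $\pr f=f_0|_{w=0}$. This map preserves heights. We claim that it is injective on monogenic polynomials of a given positive height. The equation $Df=0$ reads
\[
u\,\partial_zf_1=-D'f_0,\qquad v\,\partial_wf_0=-D'f_1.
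\]
Suppose that $w^r$ divides $f_0$, with $r\ge1$. By the first equation and (a), $w^r$ divides $f_1$. By the second equation, $w^{r+1}$ then divides $f_0$. So $\pr f=0$ implies $f=0$.

Let $U\subset\cM_k^\pm$ be the submodule generated by $z^k\mS_0^\pm$. By \eqref{ladder}, $\pr\circ K(v\wedge a)=-\ip a\by\partial_z\circ\pr$. Hence $\pr U$ contains every $\mS_0^\pm$-valued homogeneous polynomial of degree $k$ in $z$ and $\by$, so $\pr U=\pr\cM_k^\pm$. By the claim, $U$ contains all elements of $\cM_k^\pm$ of positive height. Now (c) gives $\cM_k^\pm/U=0$.
\end{proof}

\begin{lemma}\label{lemUp}
Every $\osp$-submodule $U$ of $\cP_k\otimes\mS^\pm$ which is not contained in $\bx(\cP\otimes\mS)$ contains $z^k\mS_0^\pm$.
\end{lemma}
\begin{proof}
We compute modulo the submodule $\bx(\cP_{k-1}\otimes\mS)$. By (c) there is an $f\in U$ of positive height with $f\not\equiv0$. By (a), $f_1=zv\,r$ for an $\mS_0$-valued polynomial $r$. Since $\bx r=f_1+\by r$, we have $f\equiv f_0-\by r$, which is $\mS_0$-valued and has the same height as $f$. By (a) again, all factors $w$ in this polynomial can be removed with the rule $zw\equiv-\frac12\ip\by\by$. Thus
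\[
f\equiv z^{k-j}q(\by)
\]
for a nonzero $\mS_0$-valued $q$ which is homogeneous of some degree $j$.

On $\mS_0$-valued polynomials in $z$ and $\by$, the operator $K(u\wedge a)$ acts as $z\partial_a$. Applying $j$ suitable operators of this kind gives $f'\in U$ with $f'\equiv z^ks$ and $0\ne s\in\mS_0$. Both sides have height $k+\frac12$, so $f'=z^ks$ by (b). Finally, $z^k\mS_0^\pm$ is a simple $\mathfrak{osp}(m-2|2n)$-module by Lemma \ref{lemS}.
\end{proof}

The two lemmas give Corollary 1 and Theorem 8 of \cite{CD} together.

\begin{theorem}\label{thmMk}
The $\osp$-module $\cM_k^\pm$ is a highest weight module with highest weight $k\epsilon_1+\mu^\pm$, and $\cR_k^\pm$ is its unique maximal submodule. It is simple unless $M=-2p$ and $p<k\le2p+1$. In that case $\cR_k^\pm$ is simple and is the only nonzero proper submodule.
\end{theorem}
\begin{proof}
The submodule $\cR_k^\pm$ is proper by (b). A submodule not contained in it equals $\cM_k^\pm$, by Lemmas \ref{lemUp} and \ref{lemDown}. In particular $\cM_k^\pm$ is generated by the highest weight vector $z^ks$, where $s\in\mS_0^\pm$ is the highest weight vector of $\mS^\pm$. The rest follows from Lemma \ref{lemR}, as in the exceptional range $\cR_k^\pm\cong\cM^\mp_{2p+1-k}$ with $2p+1-k\le p$.
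\end{proof}

As a side result we obtain the Fischer decomposition which underlies the Howe duality in \cite{CD}. Write $\cM_k=\cM_k^++\cM_k^-$.

\begin{corollary}
If $M\notin-2\mN$, then $\cP\otimes\mS=\bigoplus_{j,k}\bx^j\cM_k$, and each $\bx^j\cM_k^\pm$ is a simple $\osp$-module.
\end{corollary}
\begin{proof}
Assume the decomposition in degree $k-1$. By \eqref{powers}, $D\bx$ acts on each summand by a nonzero scalar, so it is invertible on $\cP_{k-1}\otimes\mS$. Hence $\cP_k\otimes\mS=\cM_k\oplus\bx(\cP_{k-1}\otimes\mS)$. Simplicity follows from Theorem \ref{thmMk}.
\end{proof}

\section{The kernel as an $\conf$-module}\label{secKer}

By Theorem \ref{thmSym}, the space $\cM^\pm=\bigoplus_k\cM_k^\pm$ is a $\mg$-module. We now find all its submodules. To describe highest weights, we place the coordinate $\epsilon_0$ dual to $h$ before $\epsilon_1$, so that $\mg_{-1}$ consists of positive root vectors.

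\begin{theorem}\label{thmKer}
If $M\notin-2\mN$, then $\cM^\pm$ is a simple $\conf$-module. If $M=-2p$ with $p\in\mN$, then $\cM^\pm$ is indecomposable and has exactly one nonzero proper submodule,
\[
\cN=\bigoplus_{k=0}^p\cM_k^\pm\ \oplus\bigoplus_{k=p+1}^{2p+1}\bx^{2k-2p-1}\cM^\mp_{2p+1-k}.
\]
This submodule is simple, with highest weight $(p+\frac12)\epsilon_0+\mu^\pm$.
\end{theorem}
\begin{proof}
Let $U$ be a nonzero submodule. It is stable under $\mE$, so it is the sum of its homogeneous parts $U_k$. Taking derivatives gives $U_0\ne0$, hence $U_0=\mS^\pm$. For $s\in\mS_0^\pm$ we have
\[
\partial_v(z^ks)=kz^{k-1}s,\qquad \Pi_u(z^ks)=(M+2k)z^{k+1}s.
\]
By Lemma \ref{lemDown}, the equality $U_k=\cM_k^\pm$ therefore passes from $k$ to $k-1$, and from $k$ to $k+1$ unless $M+2k=0$. This proves the first statement.

Now let $M=-2p$, and note that $\cN_k=\cR_k^\pm$ for all $k>p$. We have $U_k=\cM_k^\pm$ for $k\le p$. If $U_k\not\subset\cR_k^\pm$ for some $k>p$, then $U_k=\cM_k^\pm$ by Theorem \ref{thmMk}, and so $U=\cM^\pm$. Every proper submodule is thus contained in $\cN$.

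Next we check that $\cN$ is a submodule. It is stable under $\mg_0$. The inclusion $\partial_a\cN_k\subset\cN_{k-1}$ is clear for $k\le p+1$. For $k>p+1$ it holds because $\cN_k$ is divisible by $\bx^3=-R^2\bx$, so its derivatives are divisible by $\bx$. The inclusion $\Pi_a\cN_k\subset\cN_{k+1}$ is clear for $k<p$. For $p\le k\le2p+1$ and $f\in\cN_k$, write $\bx f=\bx^{2r}q$ with $r=k-p$ and $q$ of degree $2p+1-k$. Since $\Pi_a=\bx\circ\partial_a\circ\bx+\ip a\bx(M+2\mE)$ and $M+2k=2r$, we find
\begin{equation}\label{raise}
\Pi_af=\bx\,\partial_a(\bx^{2r}q)+2r\ip a\bx f=\bx^{2r+1}\partial_aq.
\end{equation}
This is monogenic and divisible by $\bx$, so it lies in $\cN_{k+1}$.

If $f\ne0$ and $k\le2p$, then $q$ is not constant, and \eqref{raise} is nonzero for some $a$. Starting from $U_p=\cN_p$, a nonzero proper submodule $U$ therefore meets every $\cN_k$ with $p<k\le2p+1$. These are simple $\osp$-modules by Theorem \ref{thmMk}, so $U=\cN$. It follows that $\cN$ is simple and $\cM^\pm$ is indecomposable. The highest weight vector of $\mS^\pm\subset\cN$ is annihilated by $\mg_{-1}$, and $h$ acts on it by $-\frac12(M-1)=p+\frac12$.
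\end{proof}

\begin{remark}
{\rm For $M=-2p$ we have $n=d+p$. After renumbering $\epsilon_0,\dots,\epsilon_d$ as $\epsilon_1,\dots,\epsilon_{d+1}$, the highest weight of $\cN$ becomes $p\epsilon_1+\omega_{d+1}-\frac12\nu_{d+p}-\frac12(1\mp1)\delta_{d+p}$ in the notation of \cite{CD}, which is the weight found there.}
\end{remark}

\end{document}
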